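\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hall's acute triangle problem near the ball}
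\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 52A22, 60D05; Secondary: 52A40}
\keywords{Hall's conjecture, random triangle, Efron identity, ball-segment, additive energy, Steiner symmetrisation}

\begin{abstract}
Hall's conjecture from 1982 asserts that three uniform random points of a convex body are most likely to form an acute triangle when the body is a ball. We prove its local form in every dimension. This was known in the plane, and in a weak form in dimension three.

The inequality holds for all Borel sets with the volume and centroid of the unit ball $B^d$ that lie between $(1-\eps_0/d)B^d$ and $(1+\eps_0/d)B^d$, where $\eps_0$ is an absolute constant. It comes with a dimension-free stability estimate. The proof rests on an exact Efron-type identity.

In the plane we obtain an explicit neighbourhood of the disc. We also show that the acute probability of every planar convex body is at most $13/40$, the conjectured maximum being $0.2802\ldots$. The global conjecture is not settled here.
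\end{abstract}

\maketitle

\section{Introduction and Main Results}

The acute triangle problem is the metric relative of Sylvester's four point problem. Let $K\subset\RR^d$, $d\geq2$, be a bounded Borel set of positive volume, and choose three independent uniform random points in $K$. We write $p(K)$ for the probability that they span an acute triangle, and $q(K)=1-p(K)$ for the probability that they span an obtuse one. Both quantities are invariant under similarities, but not under affine maps. Hall \cite{Hall} computed them for the Euclidean unit ball $B^d$. For instance,
\begin{equation}\label{eqn:values}
 p(B^2)=\frac4{\pi^2}-\frac18\approx28.03\%,
 \qquad p(B^3)=\frac{33}{70}\approx47.14\%.
\end{equation}
\emph{Hall's conjecture} (see \cite{Hall,Khan}) states that $p(K)\leq p(B^d)$ for every convex body $K$. It is the counterpart of Blaschke's theorem that ellipses maximise the probability of four points being in convex position.

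The closest earlier work is that of Khan \cite{Khan}. He proved that $B^2$ and $B^3$ are weak local maximisers of $p$, and that the disc is also a strong local maximiser, with respect to the Gromov--Hausdorff topology. He further reduced the planar conjecture to a finite but intractable computation. We know of no local or global maximality result for $d\geq4$. The problem changes completely for arbitrary planar distributions: the acute probability is then at most $2/3$, and it can be arbitrarily close to $5/9$; see \cite{DR} and the discussion in \cite{BF}.

\medskip

Our approach comes from the work of Bak\'o-Szab\'o, Besau and Fodor \cite{BBF} on Sylvester's problem for ball-convex bodies. They call a point \emph{absorbed} by two others if it lies in their $R$-ball-segment, the intersection of all balls of radius $R$ containing both. Counting absorbed points in the manner of Efron \cite{Efron} and Buchta \cite{Buchta}, they turn a three-point probability into the mean volume of a two-point hull. Extremal bodies are then found by Pfiefer's two-point inequality \cite{Pfiefer} and by Steiner symmetrisation.

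By Thales' theorem, a triangle $xyz$ is obtuse at $z$ exactly when $z$ is absorbed by the open ball $D(x,y)$ with diameter $[x,y]$. Up to its boundary, this is the ball-segment of radius $R=\frac12\|x-y\|$. The three absorption events are disjoint, so
\begin{equation}\label{eqn:efron}
 q(K)=\frac{3\,\cT(K)}{\vol(K)^3},
 \qquad
 \cT(K):=\int_K\int_K\vol\bigl(K\cap D(x,y)\bigr)\dint x\dint y .
\end{equation}
The segments in \cite{BBF} always lie inside the body. Here $D(x,y)$ is clipped by $\partial K$, even when $K$ is a ball. We recover a two-point description by computing the effect of this clipping.

\subsection{An Efron-type identity for acute triangles}

Let $\kappa_d:=\vol(B^d)$. Given $x,y,z$, let $w:=x+y-z$ be the fourth vertex of the parallelogram with diagonals $[x,y]$ and $[z,w]$. We set
\begin{align*}
 \cU(K)&:=\int_K\int_K\vol\bigl(D(x,y)\bigr)\dint x\dint y
   =\frac{\kappa_d}{2^d}\int_K\int_K\|x-y\|^d\dint x\dint y,\\
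 \cE(K)&:=\vol_{3d}\{(x,y,z):x,y,z,w\in K\},\\
 \cY(K)&:=\vol_{3d}\{(x,y,z):x,y\in K,\ z,w\notin K,\ \|z-w\|<\|x-y\|\}.
\end{align*}
Thus $\cU$ is the unclipped two-point term and $\cE$ is the additive energy of $K$. The functional $\cY$ measures the parallelograms whose longer diagonal has both ends in $K$ and whose shorter diagonal has both ends outside $K$.

\begin{theorem}[parallelogram identity]\label{thm:identity}
For every bounded Borel set $K\subset\RR^d$,
\begin{equation}\label{eqn:identity}
 \cT(K)=\frac12\,\cU(K)+\frac14\,\cE(K)-\frac12\,\cY(K).
\end{equation}
Moreover, $\cY(K)=0$ if $K$ is a ball.
\end{theorem}

At fixed volume the ball minimises $\cU$ by \cite{Pfiefer}. However, it \emph{maximises} $\cE$, by the Riesz rearrangement inequality. The first two terms of \eqref{eqn:identity} therefore compete. We show that near the ball the first one wins in every dimension, and that $\cY$ is of higher order.

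\subsection{The ball as a local extremiser}

The following is our main result. It does not require convexity.

\begin{theorem}[local form of Hall's conjecture]\label{thm:local}
There is an absolute constant $\eps_0>0$ with the following property. Let $d\geq2$, and let $K\subset\RR^d$ be a Borel set of volume $\kappa_d$ with centroid at the origin such that
\[
 \Bigl(1-\frac{\eps_0}d\Bigr)B^d\subset K\subset\Bigl(1+\frac{\eps_0}d\Bigr)B^d .
\]
Then
\begin{equation}\label{eqn:local}
 q(K)\geq\biggl(1+\frac1{50}\Bigl(\frac{\vol(K\triangle B^d)}{\kappa_d}\Bigr)^{2}\biggr)\,q(B^d).
\end{equation}
\end{theorem}

A shell of width $\eps_0/d$ carries a fixed proportion of the volume of the ball. So the size of this neighbourhood, measured by relative volume, does not shrink as $d$ grows.

\begin{corollary}\label{cor:hausdorff}
For every $d\geq2$, all convex bodies $K$ in some Hausdorff neighbourhood of $B^d$ satisfy $p(K)\leq p(B^d)$, with equality only if $K$ is a ball.
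\end{corollary}

\subsection{Explicit and global bounds}

In the plane we can give an explicit criterion. We write $\rho_K$ for the radial function of $K$ and $t_\pm:=\max\{\pm t,0\}$.

\begin{theorem}[an explicit neighbourhood of the disc]\label{thm:plane}
Let $K\subset\RR^2$ be a convex body of area $\pi$ with centroid at the origin and $\rho_K\geq\frac34$. Let $\xi,\xi'$ be independent copies of $\rho_K(u)^2-1$, where $u$ is uniform on $\Sph^1$. Then
\begin{equation}\label{eqn:plane}
 p(B^2)-p(K)\geq\frac3{\pi^2}\biggl(\Bigl(\frac{\pi^2}8-1\Bigr)\EE\xi^2-\frac29\,\EE\xi_-^3-\frac{\pi^2}{24}\,\EE|\xi+\xi'|^3\biggr).
\end{equation}
In particular, if $\frac78\leq\rho_K^2\leq\frac98$, for example if $0.94B^2\subset K\subset1.06B^2$, then $p(K)\leq p(B^2)$, with equality only for $K=B^2$.
\end{theorem}

Far from the ball we obtain the following by Steiner symmetrisation.

\begin{theorem}[global bounds]\label{thm:global}
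\leavevmode
\begin{enumerate}
 \item[(a)] Every ellipsoid $K\subset\RR^d$ satisfies $p(K)\leq p(B^d)$, with equality only for balls.
 \item[(b)] Every convex body $K\subset\RR^2$ satisfies
 \begin{equation}\label{eqn:global}
  p(K)\leq\frac58-\frac34\,\frac{\cE(K)}{\vol(K)^3}\leq\frac{13}{40}.
 \end{equation}
 Equality holds in the first inequality if and only if $K$ is a disc.
\end{enumerate}
\end{theorem}

We stress that these results fall short of the global conjecture, which we do not prove in any dimension. In the plane, \eqref{eqn:global} shows that a counterexample could exceed $p(B^2)$ by at most $0.045$.

\subsection{Outline of the paper}

Section~\ref{sec:background} collects notation and standard tools. In Section~\ref{sec:identity} we prove Theorem~\ref{thm:identity} and linearise it at the ball. Section~\ref{sec:constants} computes the constants that decide the competition between $\cU$ and $\cE$. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}, Theorem~\ref{thm:plane} in Section~\ref{sec:plane}, and Theorem~\ref{thm:global} in Section~\ref{sec:global}. Section~\ref{sec:discussion} describes what remains open.

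\section{Background}\label{sec:background}

We abbreviate $B:=B^d$ and $\Sph:=\Sph^{d-1}$, and we fix $e\in\Sph$. Integrals over $\Sph$ refer to surface measure, of total mass $d\kappa_d$. A radial function and its profile are denoted by the same letter. We put
\[
 \psi(r):=\kappa_d(r/2)^d,\qquad \nu(x):=\|x\|^2-1,
\]
so that $\vol(D(x,y))=\psi(\|x-y\|)$.

The covariogram of $K$ is $g_K(x):=\vol(K\cap(K+x))$. With the unitary Fourier transform, Plancherel's theorem gives
\begin{equation}\label{eqn:energy}
 \cE(K)=\int(\one_K*\one_K)^2=\int\bigl|\widehat{\one_K}\bigr|^4=\int g_K^2 .
\end{equation}
For the ball, $g:=g_B=\one_B*\one_B$ is radial and
\begin{equation}\label{eqn:gprime}
 g'(r)=-\kappa_{d-1}\bigl(1-r^2/4\bigr)_+^{(d-1)/2}.
\end{equation}

Let $G$ be a locally Lipschitz radial function. By the divergence theorem, $G*\one_B$ is a radial $C^1$ function with
\begin{equation}\label{eqn:slope}
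 (G*\one_B)'(\rho)=-\int_{\Sph}G(\|\rho e-u\|)\,\langle u,e\rangle\dint u .
\end{equation}
For $\rho=1$, an integration by parts in the polar angle gives
\begin{equation}\label{eqn:slope1}
 (G*\one_B)'(1)=\kappa_{d-1}\int_0^\pi\frac{\mathrm d}{\mathrm d\theta}\Bigl[G\Bigl(2\sin\frac\theta2\Bigr)\Bigr]\sin^{d-1}\theta\dint\theta .
\end{equation}

By the Funk--Hecke theorem \cite[Ch.~3]{Groemer}, the operator on $L^2(\Sph)$ with kernel $\psi(\|u-u'\|)$ acts on spherical harmonics of degree $j$ as multiplication by
\begin{equation}\label{eqn:FH}
 \lambda_j=\int_{\Sph}\psi(\|e-u\|)\,P_j(\langle u,e\rangle)\dint u .
\end{equation}
Here $P_j$ is the Legendre polynomial of dimension $d$. With $a=\frac{d-3}2$ and the rising factorial $(\cdot)_j$, it is given by Rodrigues' formula
\[
 P_j(t)(1-t^2)^a=\frac{(-1)^j}{2^j(a+1)_j}\,\frac{\mathrm d^j}{\mathrm dt^j}(1-t^2)^{j+a}.
\]

\section{The parallelogram identity}\label{sec:identity}

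We parametrise parallelograms by their centre and half-diagonals:
\[
 x=m+a,\quad y=m-a,\quad z=m+c,\quad w=m-c .
\]
Then $\mathrm dx\dint y\dint z=2^d\dint m\dint a\dint c$. This measure is invariant under $c\mapsto-c$ and under $a\leftrightarrow c$. The condition $z\in D(x,y)$ reads $\|c\|<\|a\|$, and the parallelogram law gives
\begin{equation}\label{eqn:law}
 \nu(x)+\nu(y)-\nu(z)-\nu(w)=2\bigl(\|a\|^2-\|c\|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Write $k:=\one_K$. By the symmetry $c\mapsto-c$,
\[
 \cT(K)=\frac12\int_{\{\|c\|<\|a\|\}}k(x)k(y)\bigl(k(z)+k(w)\bigr)\dint x\dint y\dint z .
\]
Insert
\[
 k(z)+k(w)=1+k(z)k(w)-\bigl(1-k(z)\bigr)\bigl(1-k(w)\bigr).
\]
The first summand integrates to $\cU(K)$ and the last one to $\cY(K)$. The product $k(x)k(y)k(z)k(w)$ is invariant under $a\leftrightarrow c$, so its integral over $\{\|c\|<\|a\|\}$ is $\frac12\cE(K)$. This proves \eqref{eqn:identity}.

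If $x,y\in B$ and $z,w\notin B$, then the left-hand side of \eqref{eqn:law} is negative. Hence $\cY(B)=0$, and the same holds for every ball.
\end{proof}

\begin{remark}
For the disc, $\cU(B^2)=\pi^3/4$ and
\[
 \cE(B^2)=2\pi\int_0^\pi(\theta-\sin\theta)^2\sin\theta\dint\theta=\pi^3-\frac{16\pi}3 .
\]
So \eqref{eqn:identity} recovers the first value in \eqref{eqn:values}.
\end{remark}

We introduce the radial functions
\[
 P:=\psi*\one_B,\qquad W:=g*\one_B=\one_B*\one_B*\one_B,\qquad \Psi:=P+W .
\]
For a bounded function $f$ of compact support we put
\[
 \cU[f]:=\iint f(x)f(y)\,\psi(\|x-y\|)\dint x\dint y .
\]

\begin{proposition}[linearisation at the ball]\label{prop:linear}
Let $K$ be a bounded Borel set of volume $\kappa_d$, and let $f:=\one_K-\one_B$. Then
\begin{equation}\label{eqn:linear}
 \cT(K)-\cT(B)\geq\int f(x)\bigl(\Psi(\|x\|)-\Psi(1)\bigr)\dint x+\frac12\,\cU[f]-\frac12\,\cY(K).
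\end{equation}
\end{proposition}

\begin{proof}
We have $\cU(K)=\cU(B)+2\int fP+\cU[f]$. By convexity,
\[
 |\beta+\zeta|^4\geq\beta^4+4\beta^3\operatorname{Re}\zeta
 \qquad\text{for $\beta\in\RR$ and $\zeta\in\mathbb C$.}
\]
The function $\widehat{\one_B}$ is real and its cube is $\widehat W$. Thus \eqref{eqn:energy} yields
\[
 \cE(K)\geq\cE(B)+4\int fW .
\]
Now apply Theorem~\ref{thm:identity} to $K$ and to $B$, and use $\int f=0$.
\end{proof}

\section{The constants of the ball}\label{sec:constants}

By \eqref{eqn:slope} and \eqref{eqn:FH} we have $P'(1)=-\lambda_1$. We define
\[
 \tau:=P'(1),\qquad \gamma_d:=-\frac{W'(1)}{\tau},\qquad
 \beta_d:=\begin{cases}0,&d=2,\\ 1/9,&d\geq3.\end{cases}
\]
In particular, $\Psi'(1)=(1-\gamma_d)\tau$.

\begin{lemma}[spectrum of the two-point term]\label{lem:spectrum}
We have $\tau>0$ and $0<\lambda_0\leq3\tau$. Furthermore $\lambda_j\geq-\beta_d\tau$ for all $j\neq1$, and
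\begin{equation}\label{eqn:TB}
 \cT(B)\leq\frac{2\kappa_d\tau}d .
\end{equation}
\end{lemma}

\begin{proof}
The integral \eqref{eqn:FH} is a positive multiple, independent of $j$, of
\[
 \int_{-1}^1(1-t)^{d/2}P_j(t)(1-t^2)^a\dint t .
\]
Insert Rodrigues' formula and integrate by parts $j$ times. The boundary terms vanish since $a+1>0$, and we obtain
\[
 \frac{(-d/2)_j}{2^j(a+1)_j}\int_{-1}^1(1-t)^{d/2+a}(1+t)^{j+a}\dint t .
\]
Evaluating the beta integral gives
\[
 \lambda_{j+1}=\frac{j-d/2}{j+3d/2-1}\,\lambda_j .
\]
Hence $\lambda_0=(3-2/d)\tau$, $\lambda_2\geq0$, and $|\lambda_j|$ is non-increasing in $j$. For $j\geq3$ it follows that
\[
 |\lambda_j|\leq|\lambda_3|=\frac{|d-2|\,|d-4|}{3d(3d+2)}\,\tau\leq\beta_d\tau .
\]

For \eqref{eqn:TB}, apply the divergence theorem on $B$ to the vector field $\psi(\|y-e\|)(y-e)$, whose divergence is $2d\,\psi(\|y-e\|)$. This gives $2d\,P(1)=\lambda_0-\lambda_1\leq4\tau$. Since $P$ is convex and radial, it increases with the radius. Therefore
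\[
 \cT(B)\leq\cU(B)=\int_BP\leq\kappa_dP(1)\leq\frac{2\kappa_d\tau}d .\qedhere
\]
\end{proof}

\begin{lemma}[the two-point term wins]\label{lem:gamma}
For every $d\geq2$,
\[
 \gamma_d=\frac{\Gamma(d)\,\Gamma(\frac d2)^2}{\sqrt\pi\,\Gamma(d-\frac12)\,\Gamma(\frac{d+1}2)^2}
 \qquad\text{and}\qquad
 1-\gamma_d-\beta_d\geq1-\frac8{\pi^2}>\frac16 .
\]
\end{lemma}

\begin{proof}
Use \eqref{eqn:slope1} and \eqref{eqn:gprime}, and substitute $\theta=2\varphi$:
\begin{align*}
 \tau&=2^{d-1}d\,\kappa_d\kappa_{d-1}\int_0^{\pi/2}\sin^{2d-2}\varphi\,\cos^d\varphi\dint\varphi
 =2^{d-2}d\,\kappa_d\kappa_{d-1}\frac{\Gamma(d-\frac12)\Gamma(\frac{d+1}2)}{\Gamma(\frac{3d}2)},\\
 -W'(1)&=2^d\kappa_{d-1}^2\int_0^{\pi/2}\sin^{d-1}\varphi\,\cos^{2d-1}\varphi\dint\varphi
 =2^{d-1}\kappa_{d-1}^2\frac{\Gamma(d)\Gamma(\frac d2)}{\Gamma(\frac{3d}2)} .
\end{align*}
The formula for $\gamma_d$ follows from $2\kappa_{d-1}/(d\kappa_d)=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$. It gives
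\[
 \gamma_2=\frac8{\pi^2},\qquad\gamma_3=\frac23,\qquad\gamma_4=\frac{256}{45\pi^2}<\frac23,
 \qquad
 \frac{\gamma_{d+2}}{\gamma_d}=\frac{d^3}{(d+1)(d^2-\frac14)}<1 .
\]
So for $d\geq3$ we have $1-\gamma_d-\beta_d\geq\frac29>1-\frac8{\pi^2}$.
\end{proof}

\section{Local maximality in every dimension}\label{sec:local}

Throughout this section, $K$ is a Borel set of volume $\kappa_d$ with centroid at the origin, and
\[
 (1-\eta)B\subset K\subset(1+\eta)B,\qquad \eta:=\frac\eps d,\quad 0<\eps\leq\frac1{100}.
\]
All constants implied by $O(\cdot)$ are absolute. We put $f:=\one_K-\one_B$ and
\[
 \cI:=\int_{K\triangle B}\bigl|\|x\|-1\bigr|\dint x .
\]
We shall compare each term of \eqref{eqn:linear} with $\tau\cI$. Expanding a nearly spherical set in spherical harmonics goes back to Fuglede \cite{Fuglede}. Christ \cite{Christ} and Frank and Lieb \cite{FL} use such expansions in a thin shell for convolution functionals and two-point energies.

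\subsection{A majorant for the kernels}

For $u,u'\in\Sph$ let
\[
 h(u,u'):=\tfrac12\|u-u'\|,\qquad
 \omega(u,u'):=\kappa_d\max\{h(u,u'),\tfrac12\}^d .
\]
For fixed $u$ we have $h\geq\frac12$ on at least half of the sphere. Hence, by Lemma~\ref{lem:spectrum},
\begin{equation}\label{eqn:omega}
 \int_{\Sph}\omega(u,u')\dint u'\leq3\lambda_0\leq9\tau .
\end{equation}
If $0\leq t\leq h^2+O(\eta)$, then $t\leq(1+O(\eta))\max\{h,\frac12\}^2$. As $d\eta=\eps$, this gives
\begin{equation}\label{eqn:power}
 \kappa_d\,t^s=O(\omega)\qquad\text{for }\tfrac d2-1\leq s\leq\tfrac d2 .
\end{equation}
Now let $x=\rho u$ and $y=\rho'u'$ with $\rho,\rho'=1+O(\eta)$. Then
\begin{equation}\label{eqn:near}
 \tfrac14\|x-y\|^2=\rho\rho'h^2+\tfrac14(\rho-\rho')^2=h^2+O\bigl(|\rho-1|+|\rho'-1|\bigr).
\end{equation}
The mean value theorem for $t\mapsto\kappa_dt^{d/2}$ and \eqref{eqn:power} yield
\begin{equation}\label{eqn:kernel}
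 \psi(\|x-y\|)-\psi(\|u-u'\|)=O(d)\,\bigl(|\rho-1|+|\rho'-1|\bigr)\,\omega(u,u').
\end{equation}

\subsection{The three terms}

\begin{lemma}[the linear term]\label{lem:first}
We have
\[
 \int f(x)\bigl(\Psi(\|x\|)-\Psi(1)\bigr)\dint x=\bigl(1-\gamma_d+O(\eps)\bigr)\tau\cI .
\]
\end{lemma}

\begin{proof}
Let $|\rho-1|\leq\eta$. By \eqref{eqn:slope}, \eqref{eqn:kernel} and \eqref{eqn:omega}, we have $P'(\rho)=P'(1)+O(\eps)\tau$.

Next, $\|\rho e-u\|$ and $\|e-u\|$ differ by at most $\eta$. Every $r$ between them satisfies
\[
 1-r^2/4\leq1-h(e,u)^2+\eta=h(-e,u)^2+\eta .
\]
Since $B$ contains a bipyramid over $B^{d-1}$, we also have $\kappa_{d-1}\leq\frac d2\kappa_d$. So \eqref{eqn:gprime} and \eqref{eqn:power} give $g'(r)=O(d)\,\omega(-e,u)$ for these $r$. By \eqref{eqn:slope} and \eqref{eqn:omega} it follows that $W'(\rho)=W'(1)+O(\eps)\tau$.

Thus $\Psi'=(1-\gamma_d+O(\eps))\tau$ on $[1-\eta,1+\eta]$. The claim follows because $f(x)(\|x\|-1)=|f(x)|\,\bigl|\|x\|-1\bigr|$.
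\end{proof}

\begin{lemma}[the quadratic term]\label{lem:second}
We have $\cU[f]\geq-\bigl(2\beta_d+O(\eps)\bigr)\tau\cI$. Moreover,
\begin{equation}\label{eqn:asym}
 \vol(K\triangle B)^2\leq\bigl(4+O(\eps)\bigr)\,d\kappa_d\,\cI .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\Sph$ set
\[
 F(u):=\int_0^\infty f(\rho u)\rho^{d-1}\dint\rho,\quad
 A_+(u):=\int_1^\infty|f(\rho u)|\dint\rho,\quad
 A_-(u):=\int_0^1|f(\rho u)|\dint\rho .
\]
On the support of $f$ we have $\rho^{d-1}=1+O(\eps)$. Since $|f|\leq1$,
\[
 \int_0^\infty|f(\rho u)|\,|\rho-1|\dint\rho\geq\tfrac12\bigl(A_+(u)^2+A_-(u)^2\bigr).
\]
Therefore $\int_{\Sph}(A_+^2+A_-^2)\leq(2+O(\eps))\cI$. The Cauchy--Schwarz inequality now gives \eqref{eqn:asym}. As $f\geq0$ outside $B$ and $f\leq0$ inside, we also have $|F|\leq(1+O(\eps))\max\{A_+,A_-\}$. Hence
\begin{equation}\label{eqn:F2}
 \|F\|_2^2\leq\bigl(2+O(\eps)\bigr)\cI .
\end{equation}

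Let $F=\sum_jF_j$ be the expansion in spherical harmonics. Every ray carries mass $O(\eta)$ of $|f|$. So \eqref{eqn:kernel} and \eqref{eqn:omega} give
\begin{equation}\label{eqn:project}
 \cU[f]=\sum_{j\geq0}\lambda_j\|F_j\|_2^2+O(d\eta)\,\tau\cI .
\end{equation}
The centroid condition controls $F_1$. Indeed, $\int f(x)\,x\dint x=0$, so
\[
 \Bigl\|\int_{\Sph}F(u)\,u\dint u\Bigr\|
 =\Bigl\|\int f(x)\Bigl(\frac x{\|x\|}-x\Bigr)\dint x\Bigr\|\leq\cI .
\]
Since $\cI=O(d\kappa_d\eta^2)$, we obtain
\[
 \|F_1\|_2^2=\frac1{\kappa_d}\Bigl\|\int_{\Sph}F(u)\,u\dint u\Bigr\|^2\leq\frac{\cI^2}{\kappa_d}=O(\eps)\,\cI .
\]
By Lemma~\ref{lem:spectrum}, the sum in \eqref{eqn:project} is at least $-\beta_d\tau\|F\|_2^2-\tau\|F_1\|_2^2$. Together with \eqref{eqn:F2} this proves the first claim.
\end{proof}

\begin{lemma}[the clipping term]\label{lem:third}
We have $\cY(K)=O(\eps)\,\tau\cI$.
\end{lemma}

\begin{proof}
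Consider a parallelogram counted by $\cY(K)$. By \eqref{eqn:law}, the four numbers
\[
 \nu(x),\quad\nu(y),\quad-\nu(z),\quad-\nu(w)
\]
have a positive sum. Let $\delta>0$ be the largest of them. The corresponding vertex lies in $K\triangle B$, because $x,y\in K$ and $z,w\notin K$. In particular $\delta\leq3\eta$. All four numbers lie in $(-3\delta,\delta]$, and by \eqref{eqn:law}
\[
 0<\|a\|^2-\|c\|^2\leq2\delta .
\]

Suppose first that the maximum is attained at $x=\rho u$. Fix $x$, so that $\delta=\nu(x)$. For each $u'\in\Sph$, the point $y=\rho'u'$ is confined by $|\nu(y)|\leq3\delta$ to a set of $\rho'^{\,d-1}\mathrm d\rho'$-measure $O(\delta)$. Given $x$ and $y$, the point $z$ lies in the shell
\[
 \|a\|^2-2\delta\leq\|z-m\|^2<\|a\|^2 .
\]
By \eqref{eqn:near} and \eqref{eqn:power}, this shell has volume $O(d\delta)\,\omega(u,u')$. Integrating over $u'$ with \eqref{eqn:omega}, we find that the admissible pairs $(y,z)$ have measure $O(d\tau\delta^2)$.

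If the maximum is attained at $z$, we integrate over $(z,w,x)$ instead. The point $x$ then lies in the shell $\|c\|^2<\|x-m\|^2\leq\|c\|^2+2\delta$, and the same estimate results. The vertices $y$ and $w$ are symmetric to $x$ and $z$. Altogether,
\[
 \cY(K)=O(d\tau)\int_{K\triangle B}\nu(x)^2\dint x=O(d\eta)\,\tau\cI .\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Insert Lemmas~\ref{lem:first}, \ref{lem:second} and~\ref{lem:third} into \eqref{eqn:linear}. This gives
\[
 \cT(K)-\cT(B)\geq\bigl(1-\gamma_d-\beta_d-O(\eps)\bigr)\tau\cI .
\]
By Lemma~\ref{lem:gamma}, the right-hand side is at least $\tau\cI/6$ once $\eps$ is below an absolute constant. Then \eqref{eqn:efron}, \eqref{eqn:TB} and \eqref{eqn:asym} yield
\[
 \frac{q(K)}{q(B)}-1\geq\frac{d\,\cI}{12\kappa_d}
 \geq\frac1{48+O(\eps)}\Bigl(\frac{\vol(K\triangle B)}{\kappa_d}\Bigr)^2 .
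\]
Decreasing $\eps$ once more if necessary, we obtain \eqref{eqn:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
Fix $d$. A convex body at Hausdorff distance $t<1$ from $B$ lies between $(1-t)B$ and $(1+t)B$. As $t\to0$, its centroid tends to the origin and its volume tends to $\kappa_d$. For small $t$, a translate of a dilate of $K$ therefore satisfies the hypotheses of Theorem~\ref{thm:local}. Equality forces this copy to agree with $B$ up to a null set, and hence to equal $B$.
\end{proof}

\section{An explicit neighbourhood of the disc}\label{sec:plane}

Let $d=2$, and let $K$, $\xi$ and $\xi'$ be as in Theorem~\ref{thm:plane}. In polar coordinates, area measure is $\frac12\dint\nu\dint u$, and $K=\{\nu\leq\rho_K(u)^2-1\}$. In particular, $\EE\xi=0$. In the plane the clipping term is itself bounded by a two-point quantity.

\begin{proposition}\label{prop:cubic}
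We have $\cY(K)\leq\frac{\pi^3}{12}\,\EE|\xi+\xi'|^3$.
\end{proposition}

\begin{proof}
Fix the centre $m$. For $s>0$, let $\ell(s)$ be the proportion of directions $u\in\Sph^1$ for which both points $m\pm\sqrt s\,u$ lie in $K$. Let $o(s)$ be the proportion for which both lie outside $K$. Put $\ell=o=0$ for $s\leq0$. Then $\ell+o\leq1$ and
\[
 \cY(K)=4\pi^2\int_{\RR^2}\iint_{s'<s}\ell(s)\,o(s')\dint s'\dint s\dint m .
\]
We claim that for every $s_0\in\RR$,
\begin{equation}\label{eqn:bathtub}
 \iint_{s'<s}\ell(s)\,o(s')\dint s'\dint s\leq\int\ell(s)(s-s_0)_+\dint s+\int o(s)(s_0-s)_+\dint s .
\end{equation}
Let $\alpha:=\int_{s_0}^\infty\ell$ and $\beta:=\int_{-\infty}^{s_0}o$. On $\{s_0<s'<s\}$ use $o(s')\leq1-\ell(s')$. This region contributes at most the first term on the right minus $\alpha^2/2$. In the same way, $\{s'<s<s_0\}$ contributes at most the second term minus $\beta^2/2$. The region $\{s'<s_0<s\}$ contributes $\alpha\beta\leq(\alpha^2+\beta^2)/2$. This proves \eqref{eqn:bathtub}.

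Choose $s_0=1-\|m\|^2$. For $x,y=m\pm\sqrt s\,u$ we have $s-s_0=\frac12(\nu(x)+\nu(y))$. Integrating \eqref{eqn:bathtub} over $m$ therefore gives
\[
 \cY(K)\leq\frac\pi2\iint_{K\times K}\bigl(\nu(x)+\nu(y)\bigr)_+\dint x\dint y
 +\frac\pi2\iint_{K^c\times K^c}\bigl(\nu(x)+\nu(y)\bigr)_-\dint x\dint y .
\]
In polar coordinates the first double integral is at most
\[
 \pi^2\,\EE\int_{-\infty}^\xi\int_{-\infty}^{\xi'}(v+v')_+\dint v'\dint v=\frac{\pi^2}6\,\EE(\xi+\xi')_+^3 .
\]
Similarly, the second one equals $\frac{\pi^2}6\EE(\xi+\xi')_-^3$.
\end{proof}

\begin{lemma}\label{lem:W}
For $d=2$ and $\rho>0$ we have $-W'(\rho)\leq4\max\{1,\rho\}$.
\end{lemma}

\begin{proof}
Let $r^2:=1+\rho^2-2\rho\cos\theta$, so that $r^2\geq4\rho\sin^2\frac\theta2$. Integrating \eqref{eqn:slope} by parts and using \eqref{eqn:gprime}, we get
\[
 -W'(\rho)=2\rho\int_0^\pi\sin^2\theta\,\sqrt{(4r^{-2}-1)_+}\dint\theta .
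\]
For $\rho\geq1$ the square root is at most $\cot\frac\theta2$. For $\rho<1$ it is at most
\[
 \sqrt{\cot^2\frac\theta2+\frac{\rho^{-1}-1}{\sin^2\frac\theta2}}
 \leq\cot\frac\theta2+\frac{\rho^{-1}-1}{\sin\theta}.
\]
The claim follows from $\int_0^\pi\sin^2\theta\cot\frac\theta2\dint\theta=\int_0^\pi\sin\theta\dint\theta=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $\int f=0$ and $\int f(x)\,x\dint x=0$, expanding $\|x-y\|^2$ shows that $\cU[f]=0$. Moreover $P(\rho)-P(1)=\frac{\pi^2}4v$, where $v:=\rho^2-1$.

For $\rho\geq1$, Lemma~\ref{lem:W} gives
\[
 \Psi(\rho)-\Psi(1)\geq\Bigl(\frac{\pi^2}4-2\Bigr)v .
\]
For $\frac34\leq\rho\leq1$ it gives $W(\rho)-W(1)\leq4(1-\rho)$. Here $4(1-\rho)=2|v|+2v^2/(1+\rho)^2$ and $(1+\rho)^2\geq3$, so
\[
 \Psi(1)-\Psi(\rho)\geq\Bigl(\frac{\pi^2}4-2\Bigr)|v|-\frac23v^2 .
\]
The linear term in \eqref{eqn:linear} is therefore
\[
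 \pi\,\EE\int_0^\xi\bigl(\Psi(\sqrt{1+v})-\Psi(1)\bigr)\dint v
 \geq\pi\Bigl(\frac{\pi^2}8-1\Bigr)\EE\xi^2-\frac{2\pi}9\,\EE\xi_-^3 .
\]
Combining this with Proposition~\ref{prop:cubic} and \eqref{eqn:efron} proves \eqref{eqn:plane}.

If $|\xi|\leq\frac18$, then $\EE\xi_-^3\leq\frac18\EE\xi^2$ and $\EE|\xi+\xi'|^3\leq\frac14\EE(\xi+\xi')^2=\frac12\EE\xi^2$. The bracket in \eqref{eqn:plane} is then at least $\bigl(\frac{5\pi^2}{48}-\frac{37}{36}\bigr)\EE\xi^2$. The coefficient is positive because $\pi^2>\frac{148}{15}$.
\end{proof}

\section{Global bounds by Steiner symmetrisation}\label{sec:global}

Let $K\subset\RR^d$ be a convex body. For $u\in\Sph$ and $t\in u^\perp$, put $I_u(t):=\{s:t+su\in K\}$, and let $\sigma_u(t)$ be the length of this interval. For an interval $I=[s_-,s_+]$ and $s\in I$ define
\[
 \phi_I(s):=\int_{s_-}^s\int_s^{s_+}(s_2-s_1)^{d-1}\dint s_2\dint s_1
 =\frac{(s_+-s_-)^{d+1}-(s-s_-)^{d+1}-(s_+-s)^{d+1}}{d(d+1)},
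\]
and set $\phi_I:=0$ outside $I$. Let $N(\sigma,\sigma'):=\int_{I'}\phi_I$, where $I$ and $I'$ are concentric intervals of lengths $\sigma$ and $\sigma'$. The function $N$ is homogeneous of degree $d+2$.

\begin{proposition}\label{prop:steiner}
For every convex body $K\subset\RR^d$,
\begin{equation}\label{eqn:steiner}
 \vol(K)^3-2\cT(K)\leq\int_{\Sph}\int_{u^\perp}\int_{u^\perp}N\bigl(\sigma_u(t),\sigma_u(t')\bigr)\dint t\dint t'\dint u ,
\end{equation}
with equality if and only if $K$ is a ball.
\end{proposition}

\begin{proof}
The left-hand side is the measure of the triples $(x,y,z)\in K^3$ whose angles at $x$ and at $z$ are both acute. Write $x=t+s_1u$ and $z=t+s_2u$ with $s_1<s_2$. Polar coordinates for $z-x$ give
\[
 \mathrm dx\dint z=(s_2-s_1)^{d-1}\dint s_1\dint s_2\dint t\dint u .
\]
For $y=t'+su$, the two angles are acute exactly when $s_1<s<s_2$. Hence
\[
 \vol(K)^3-2\cT(K)=\int_{\Sph}\int_{u^\perp}\int_{u^\perp}\int_{I_u(t')}\phi_{I_u(t)}(s)\dint s\dint t\dint t'\dint u .
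\]
The function $\phi_I$ is symmetric about the midpoint of $I$ and strictly concave on $I$. So among intervals $I'$ of a given length, $\int_{I'}\phi_I$ is largest for the concentric one. This maximiser is unique if $0<|I'|\leq|I|$. This proves \eqref{eqn:steiner}.

Equality means that, for almost every $u$, almost all intervals $I_u(t)$ have the same midpoint. Then $K$ is symmetric in a hyperplane orthogonal to $u$, which must pass through the centroid. This happens for almost every $u$ if and only if $K$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) We may assume that $K=AB$ with $A$ linear and $\det A=1$. The map $A$ sends a parallel class of lines to the lines of direction $u$. It multiplies lengths along them by $\rho_K(u)$, and hence their transversal measure by $1/\rho_K(u)$. By the homogeneity of $N$, the inner double integral in \eqref{eqn:steiner} is $\rho_K(u)^d$ times its value for $B$. Since $\int_{\Sph}\rho_K^d=d\kappa_d$, the right-hand side of \eqref{eqn:steiner} is the same for $K$ and for $B$. Proposition~\ref{prop:steiner} now gives $\cT(K)\geq\cT(B)$, together with the equality case.

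(b) Let $d=2$ and $V:=\vol(K)$. Then $\phi_I(s)=\frac12|I|(s-s_-)(s_+-s)$, and
\[
 N(\sigma,\sigma')+N(\sigma',\sigma)=\frac{\sigma^3\sigma'+\sigma\sigma'^3}8-\int_0^\infty r(\sigma-r)_+(\sigma'-r)_+\dint r .
\]
Indeed, for $\sigma\geq\sigma'$ both sides equal $\frac18\sigma^3\sigma'-\frac1{24}\sigma\sigma'^3+\frac1{12}\sigma'^4$. We have
\[
 \int\sigma_u(t)\dint t=V,\qquad
 \int(\sigma_u(t)-r)_+\dint t=g_K(ru),\qquad
 \int_{\Sph^1}\int\sigma_u(t)^3\dint t\dint u=6V^2 .
\]
The last formula is Crofton's; it follows from the second one and $\int g_K=V^2$. By \eqref{eqn:energy}, the right-hand side of \eqref{eqn:steiner} therefore equals $\frac34V^3-\frac12\cE(K)$. Hence $\cT(K)\geq\frac18V^3+\frac14\cE(K)$. By \eqref{eqn:efron} this is the first inequality in \eqref{eqn:global}, with the stated equality case.

It remains to show that $\cE(K)\geq\frac25V^3$. This is a Berwald-type inequality of the kind used by Gardner and Zhang \cite{GZ}, and we include the argument. Fix $u$ and let $G(r):=g_K(ru)$, with support $[0,R]$. By the Brunn--Minkowski inequality, $\sqrt G$ is concave on $[0,R]$. Choose $L$ such that $G_0(r):=V(1-r/L)_+^2$ satisfies $\int_0^\infty rG_0=\int_0^\infty rG$. Concavity gives $L\geq R$, and $\sqrt G-\sqrt{G_0}$ is concave on $[0,R]$ and vanishes at $0$. So there is $r_0$ with $G\geq G_0$ on $[0,r_0]$ and $G\leq G_0$ on $(r_0,\infty)$. As $H:=G+G_0$ is non-increasing,
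\[
 \int_0^\infty r(G^2-G_0^2)\dint r=\int_0^\infty r(G-G_0)\bigl(H-H(r_0)\bigr)\dint r\geq0 .
\]
Finally, $\int_0^\infty rG_0^2=\frac25V\int_0^\infty rG_0$. Integrating over $u$ gives $\cE(K)\geq\frac25V\int g_K=\frac25V^3$.
\end{proof}

\section{Closing discussion}\label{sec:discussion}

By Theorem~\ref{thm:identity}, Hall's conjecture for a convex body $K$ of volume $\kappa_d$ is equivalent to
\begin{equation}\label{eqn:remaining}
 \cY(K)\leq\bigl(\cU(K)-\cU(B)\bigr)-\frac12\bigl(\cE(B)-\cE(K)\bigr).
\end{equation}
Both brackets are non-negative. For $d=2$, the first inequality in \eqref{eqn:global} says exactly that $\cY(K)\leq\cU(K)-\cU(B)$. So in the plane only the additive energy deficit is missing.

\begin{question}[using convexity in the clipping term]
The proofs of Lemma~\ref{lem:third} and Proposition~\ref{prop:cubic} use at most that $K$ is star-shaped. Is there a sharper bound for $\cY$ on planar convex bodies that yields \eqref{eqn:remaining} outside the range of Theorem~\ref{thm:plane}?
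\end{question}

\begin{question}[high dimensions]
By Stirling's formula, $\gamma_d\sim2/\sqrt{\pi d}$. So near the ball, the energy deficit in \eqref{eqn:remaining} becomes negligible as $d\to\infty$. Does $\cY(K)\leq\cU(K)-\cU(B)$ hold for all convex bodies of volume $\kappa_d$ when $d\geq3$? By \eqref{eqn:remaining}, this is a necessary condition for Hall's conjecture.
\end{question}

\end{document}
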